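\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\MCov}{MCov}

\title{\textbf{The Optimal Exponent\\ of the Lifted Gradient Flow\\ of the Bass Functional}}
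\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Once a gradient flow is known to converge exponentially, one wants to know
the exponent and the admissible initial states. We study both questions for
the lifted Bass functional of martingale optimal transport, in every
dimension. The marginals form an irreducible pair, and the source is
compactly supported inside the convex hull of the target. The target is
otherwise any measure with a finite second moment. Every bounded initial
state converges with exponent at least $\lambda$, an explicit spectral gap,
and a generic one converges with exponent exactly $\lambda$. For a compactly
supported target, convergence is exponential if and only if the initial
state has an exponential moment. When the tail of the initial state is the
slower mechanism, we determine the exponent exactly as well.

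The main step is to show that the functional has a Hessian, even when the
Brenier map has jumps and flat pieces. This rests on a density theorem in
the Sobolev space defined by the Hessian measure of the Brenier potential.

The results strengthen the theorems of Ercan and of Litvinov, which give a
positive exponent for bounded initial states.
\end{abstract}

\section{Introduction}

The constant in an exponential estimate may have little to do with the true
speed of a flow. The estimate may also exclude most initial states. We
address both points for the gradient flow of the lifted Bass functional.

A Bass martingale joins two given laws $\mu$ and $\nu$ by applying gradients
of convex functions to a Brownian motion whose initial law is unknown.
Backhoff-Veraguas, Pammer and Schachermayer~\cite{BPS} proposed to find this
law by an $L^2$ gradient flow. For compactly supported $\nu$ they proved
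convergence from every initial state. They obtained an exponential rate in
dimension one and conjectured it in higher dimensions. The conjecture was
proved by Ercan~\cite[Theorem~18.9]{Ercan}, who also allows unbounded
targets, and by Litvinov~\cite{Lit}. Both theorems concern bounded initial
states and take their exponent from a strong convexity constant. The optimal
exponent and the case of unbounded initial states are left open
in~\cite{Lit}.

\subsection{The flow}

Let $X\sim\mu$, and let $\Gamma$ be an independent standard Gaussian vector.
For a square-integrable function $Z$ of $X$, put
\[
 V(Z)=\sup_{Y\sim\nu}\E\ip{Z+\Gamma}{Y}-\E\ip{Z}{X}.
\]
The flow is $\dot Z_t=-\nabla V(Z_t)$. We denote its limit by $Z^\star$ and
study the exponent
\begin{equation}\label{eq:kappa}
 \kappa(Z_0)=\liminf_{t\to\infty}\Bigl(-\frac1t\log\norm{Z_t-Z^\star}_2\Bigr)\in[0,\infty].
\end{equation}

\subsection{From a rate to the optimal rate}

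Two mechanisms limit $\kappa$. Near the minimizer, the error relaxes at the
spectral gap $\lambda$ of the Hessian of $V$. Far from it, when $\nu$ has
compact support, the values of $Z_t$ travel at bounded speed, and their
travel time has an explicit tail exponent $\theta$. For such $\nu$ we prove
\[
 \min\{\lambda,\theta/2\}\le\kappa(Z_0)\le\theta/2
\]
for every square-integrable $Z_0$. For all targets, $\kappa(Z_0)\ge\lambda$
when $Z_0$ is bounded, with equality for generic bounded $Z_0$.

\subsection{The idea of the proof}

It is not clear that $V$ has a Hessian. The Brenier potential $v$ is only
convex, so $D^2v$ is a measure that may be singular and degenerate.

There are two natural bounds on the second variation. One moves the source
by a smooth flow. The other perturbs the dual potential by a smooth function
$b$ of the target variable. They agree if the functions $b(\nabla v)$ are
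dense in a Sobolev space whose coefficients are given by $D^2v$. For general
degenerate weights, density of smooth functions can fail~\cite{Zhikov}. We
prove that it holds here. The sections of $v$ may overlap without bound, as
they do at the origin for $v(w)=|w|$, but their central parts cannot.
Averaging over the central parts gives approximations of bounded energy. A
second construction treats the jumps of $\nabla v$.

\subsection{Organization of the paper}

Section~\ref{sec:setting} states the results. Section~\ref{sec:density}
proves the density theorem, and Section~\ref{sec:hessian} computes the
Hessian. Section~\ref{sec:rates} derives the rates.
Section~\ref{sec:related} discusses earlier work and the limits of the
result.

\section{The setting and the main result}\label{sec:setting}

\subsection{The data}

Let $d\ge1$ and $\mu,\nu\in\mathcal P_2(\R^d)$. Let $C_\nu$ be the closed
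convex hull of $\supp\nu$, and let $I$ be its interior. We assume:
\begin{enumerate}[label=(A\arabic*),leftmargin=2.8em]
\item $\mu\le_{cx}\nu$, and the pair is irreducible: if $\mu(A)\nu(B)>0$,
then some martingale coupling charges $A\times B$.
\item $\supp\mu$ is a compact subset of $I$ with more than one point.
\end{enumerate}
If $\mu$ is a point mass, every state is a minimizer. We put
$\Delta=\operatorname{dist}(\supp\mu,\R^d\setminus I)\in(0,\infty]$.

Let $\cH=L^2(\sigma(X);\R^d)$. Let $\cH_0$ consist of its centered elements,
and $\cH_\infty$ of its bounded elements, with the $L^\infty$ norm. Write
$\varphi$ for the standard Gaussian density. For $Z\in\cH$, the vector
$Z+\Gamma$ has the positive density $\rho_Z(w)=\E\varphi(w-Z)$. Let $v_Z$ be
the finite convex function such that $\nabla v_Z$ sends $\rho_Z$ to $\nu$
and $v_Z(0)=0$, and put $f_Z=v_Z*\varphi$. With $\MCov$ denoting the maximum
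of $\int\ip wy$ over couplings,
\begin{equation}\label{eq:V}
 V(Z)=\MCov(\rho_Z,\nu)-\E\ip ZX=\E f_Z(Z)+\int v_Z^*\,d\nu-\E\ip ZX .
\end{equation}
The support function of a set $K$ is denoted by $\ell_K$. The letters $C,c$
denote positive constants that may change from line to line.

\paragraph{Known results that we use.}
For all $\mu,\nu\in\mathcal P_2(\R^d)$, the functional $V$ is convex and has
the continuous Fr\'echet gradient
\[
 g(Z)=\nabla f_Z(Z)-X
\]
\cite[Lemma~2.1]{BPS}. Hence $\dot Z_t=-g(Z_t)$ has a unique $C^1$ solution
$Z_t=S_tZ_0$ for every $Z_0\in\cH$, and each $S_t$ is a contraction
\cite[Chapter~III]{Brezis}. Since the barycenters agree, $V$ is invariant
under adding constants, and the flow preserves the mean.

By irreducibility there are a finite convex function $v$ and a law $\alpha$
such that $\nabla v$ sends $\alpha*\varphi$ to $\nu$ and $\nabla(v*\varphi)$
sends $\alpha$ to $\mu$ \cite[Theorem~1.4]{BBST}. The map
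$\nabla(v*\varphi)$ is a homeomorphism from $\R^d$ onto $I$
\cite[Proposition~2.1]{BHP}. By (A2), $Z^\star=(\nabla(v*\varphi))^{-1}(X)$
is bounded. It has law $\alpha$, so $g(Z^\star)=0$. Thus $Z^\star$ and its
translates minimize $V$.

\subsection{The two exponents}

Fix $Z\in\cH_\infty$, and write $\rho=\rho_Z$ and $m=D^2v_Z$. The latter is a
measure with values in positive semidefinite matrices. Let $L^2(m)$ be the
Hilbert space of Borel vector fields with the norm
$\norm\xi_m^2=\int\rho\,\ip{\xi}{m(dw)\,\xi}$. For $h\in\cH$, define
\begin{align}
 \bar h(w)&=\E[h\,\varphi(w-Z)]/\rho(w),\notag\\
 N_Z(h)&=\inf\bigl\{\norm{\bar h+J/\rho}_m^2:\ J\in C_c^\infty(\R^d;\R^d),\ \dv J=0\bigr\},\notag\\
 Q_Z(h)&=\E\ip{D^2f_Z(Z)h}{h}-N_Z(h).\label{eq:Q}
\end{align}
The first exponent is
\[
 \lambda=\inf\{Q_{Z^\star}(h):\ h\in\cH_0,\ \norm h_2=1\}.
\]
It is the same for all translates of $Z^\star$.

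The second exponent is defined when $C_\nu$ is compact. Let $\zeta_t$ solve
the finite-dimensional gradient flow
\begin{equation}\label{eq:zeta}
 \dot\zeta_t\in X-\partial\ell_{C_\nu}(\zeta_t),\qquad \zeta_0=Z_0,
\end{equation}
and let $\tau$ be the time at which it reaches $0$. Before that time,
$|\zeta_t|$ decreases at the speed
$(\ell_{C_\nu}(\zeta_t)-\ip X{\zeta_t})/|\zeta_t|$, which lies between
$\Delta$ and $\operatorname{diam}C_\nu$. Hence
\begin{equation}\label{eq:tau}
 |Z_0|/\operatorname{diam}C_\nu\le\tau\le|Z_0|/\Delta,\qquad
 |\zeta_t|\ge\Delta(\tau-t)_+ .
\end{equation}
We set $\theta=\sup\{s\ge0:\E e^{s\tau}<\infty\}
=\liminf_{t\to\infty}(-t^{-1}\log\PP(\tau>t))$.

\subsection{The main theorem}

\begin{theorem}[Optimal exponent]\label{thm:main}
Assume (A1) and (A2). Then $0<\lambda<\infty$. For every $Z_0\in\cH$, the
flow converges in $L^2$ to the unique minimizer $Z^\star$ with mean
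$\E Z_0$, and the exponent~\eqref{eq:kappa} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $Z_0$ is bounded, then $\kappa(Z_0)\ge\lambda$. Equality holds on a
residual, and hence dense, subset of $\cH_\infty$.
\item If $\E e^{s|Z_0|}<\infty$ for some $s>0$, then
$\kappa(Z_0)\ge\min\{\lambda,s\Delta/2\}$.
\item If $C_\nu$ is compact, then
$\min\{\lambda,\theta/2\}\le\kappa(Z_0)\le\theta/2$. In particular,
$\kappa(Z_0)>0$ if and only if $|Z_0|$ has an exponential moment, and
$\kappa(Z_0)=\theta/2$ whenever $\theta\le2\lambda$.
\item The gap $V(Z_t)-\min V$ has exponent exactly $2\kappa(Z_0)$. If
$\kappa(Z_0)>0$, there is $\kappa_0>0$ such that, for all $t\ge0$,
\begin{align*}
 \norm{Z_t-Z^\star}_2&\le e^{-\kappa_0t}\norm{Z_0-Z^\star}_2,\\
 V(Z_t)-\min V&\le e^{-\kappa_0t}\bigl(V(Z_0)-\min V\bigr).
\end{align*}
\end{enumerate}
\end{theorem}

The target need not have a density or a convex support. The proof depends on
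the following expansion.

\begin{theorem}[Second variation]\label{thm:second}
If $Z_n\to Z$ and $h_n\to0$ in $\cH_\infty$, then
\[
 V(Z_n+h_n)-V(Z_n)-\ip{g(Z_n)}{h_n}_\cH=\tfrac12Q_Z(h_n)+o(\norm{h_n}_2^2).
\]
\end{theorem}

\subsection{Uniform bounds on the potentials}

\begin{lemma}\label{lem:bounds}
Let $R,L<\infty$, and let $K\subset I$ be compact. Uniformly over
$\norm Z_2\le R$:
\begin{enumerate}[label=(\alph*)]
\item the integrals of $e^{L|w|}\varphi(w)$ against $|v_Z|\,dw$,
$|\nabla v_Z|\,dw$ and $\tr D^2v_Z$ are at most $C$;
\item $0\le\int v_Z^*\,d\nu\le C$ and $f_Z\ge v_Z\ge\ell_K-C$;
\item $\int e^{-L|w|}\varphi(w)\,D^2v_Z(dw)\ge c\,\mathrm{Id}$.
\end{enumerate}
If $Z_n\to Z$ in $\cH$, then $v_{Z_n}\to v_Z$ locally uniformly, and
$f_{Z_n}\to f_Z$ locally uniformly with all derivatives.
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $\rho_Z\ge ce^{-2R|w|}\varphi$, and
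$\int|\nabla v_Z|^2\rho_Z=\int|y|^2d\nu$. The Cauchy--Schwarz inequality
gives the bound on $\nabla v_Z$ in (a). By convexity, the $v_Z$ are then
uniformly Lipschitz on each ball. For $y_0\in\partial v_Z(0)$ we have
$\ip{y_0}w\le v_Z(w)\le\ip{\nabla v_Z(w)}w$, which gives the bound on $v_Z$.
Integration by parts gives the bound on $D^2v_Z$.

We have $v_Z^*\ge0$ and
$\int v_Z^*d\nu\le\int\ip w{\nabla v_Z-y_0}\rho_Z\le C$. Choose finitely many
small balls of positive $\nu$-mass such that $K$ lies in the convex hull of
any selection of one point from each. Each ball contains a point where
$v_Z^*\le C$. So $v_Z^*\le C$ on $K$, and (b) follows.

Apply (b) with $K$ a ball. It shows that no locally uniform limit $v$ of
functions $v_Z$ is affine along a line. Thus the measure $\ip{D^2v\,e}e$ is
nonzero for every $e\ne0$. Compactness and lower semicontinuity give (c).

Finally, if $Z_n\to Z$, then $\rho_{Z_n}\to\rho_Z$ in $L^1$. The gradient of
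any locally uniform limit of $v_{Z_n}$ therefore sends $\rho_Z$ to $\nu$, so
the limit is $v_Z$. Part (a) controls the tails of the convolutions.
\end{proof}

\section{Density of smooth functions of the Brenier map}\label{sec:density}

In this section $Z$ is bounded, $v=v_Z$, $\rho=\rho_Z$ and $m=D^2v$. The
function $\log(\rho/\varphi)$ is Lipschitz with constant $R=\norm Z_\infty$.

\subsection{The graph of the subdifferential}

The map $\nabla v$ has locally bounded variation. Hence $\tr m$-almost every
$w$ is an approximate continuity point or an approximate jump point of
$\nabla v$ \cite[Sections~3.7 and~3.9]{AFP}. The blow-up of $v$ at $w$ is the
support function of $\partial v(w)$. So at these points $\partial v(w)$ is a
segment $[y^-(w),y^+(w)]$, reduced to a point off the jump set. On the jump
set, $m=n\otimes n\,\tr m$, where $n$ is the direction of the segment. Put
\[
 y(w,r)=(1-r)y^-(w)+ry^+(w),\qquad 0\le r\le1.
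\]
Let $\mathsf L$ be the Hilbert space of fields $\zeta(w,r)$ with
$\norm\zeta_{\mathsf L}^2=\int_0^1\norm{\zeta(\cdot,r)}_m^2\,dr$. The average
$\Pi\zeta=\int_0^1\zeta(\cdot,r)\,dr$ is the orthogonal projection onto
$L^2(m)\subset\mathsf L$. For $b\in C^1(\R^d)$, put
$\sd b(w,r)=\nabla b(y(w,r))$. The chain rule \cite[Theorem~3.96]{AFP} reads
\begin{equation}\label{eq:chain}
 D\bigl(b(\nabla v)\bigr)=m\,\Pi\,\sd b .
\end{equation}
Let $\mathsf G$ be the closure of $\{\sd b:b\in C_c^1(\R^d)\}$ in
$\mathsf L$. Bounded fields belong to $\mathsf L$ by
Lemma~\ref{lem:bounds}(a). By truncating $b$ and then cutting it off, we see
that $\sd b\in\mathsf G$ for every $b\in C^1$ with
$\norm{\sd b}_{\mathsf L}<\infty$.

\begin{proposition}\label{prop:density}
If $\xi\in L^2(m)$ and $m\xi=Du$ for some $u\in BV_{\rm loc}(\R^d)$, then
$\xi\in\mathsf G$.
\end{proposition}

This follows at once from Lemmas~\ref{lem:average} and~\ref{lem:jumps}
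below.

\subsection{Cells and cores}

Fix $0<\eps<1$. No constant in this section depends on $\eps$ or on the index
of a cell. Set
\[
 U(w)=v(w)/\eps+|w|^2/2,\qquad U_p(w)=U(w)+U^*(p)-\ip wp\quad(p\in\R^d).
\]
Each $U_p$ is $1$-strongly convex with minimum zero. Let $B$ be the closed
unit ball. John's theorem gives a point $c_p$ and a symmetric positive
definite matrix $A_p$ with
$c_p+A_pB\subset\{U_p\le1\}\subset c_p+dA_pB$. We use the dual norms
$|z|_p=|A_p^{-1}z|$ and $|q|_p^*=|A_pq|$. By convexity,
\begin{equation}\label{eq:john}
 U_p\le1\ \text{ on }c_p+A_pB,\qquad U_p(w)\ge\frac{|w-c_p|_p}{2d}-\frac32 .
\end{equation}
For all $p,p'$,
\begin{equation}\label{eq:k}
 k(p,p'):=U^*(p')-U^*(p)-\ip{c_p}{p'-p}=\sup_w\bigl\{\ip{w-c_p}{p'-p}-U_p(w)\bigr\},
\end{equation}
and $U_{p'}(w)=U_p(w)-\ip{w-c_p}{p'-p}+k(p,p')$. Put $\eta=1/(8d)$. If
$|p'-p|_p^*\le2\eta$, then~\eqref{eq:john} gives
\begin{equation}\label{eq:near}
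 -1\le k(p,p')\le\frac32,\qquad U_{p'}\le3\ \text{ on }c_p+A_pB,\qquad
 U_{p'}(w)\ge\frac{|w-c_p|_p}{4d}-\frac52 .
\end{equation}
So each of the ellipsoids at $p$ and $p'$ lies in a bounded dilate of the
other.

The norms $|\cdot|_p^*$ therefore form a slowly varying metric, and the
standard covering construction applies \cite[Section~1.4]{Hor}. Take a
maximal family of disjoint balls $\{|p-p_i|_{p_i}^*<c\}$, with $c$ a small
dimensional constant, and write the index $i$ in place of $p_i$. The
\emph{cells} $P_i=\{|p-p_i|_i^*<\eta\}$ cover $\R^d$. Each meets at most $C$
others, and there is a subordinate smooth partition of unity with
$|\nabla\chi_i|_i\le C$.

For $0<\sigma\le1/2$, define the \emph{cores}
\[
 K_i^\sigma=\operatorname{int}\{w:\ U_i\le1/\sigma\text{ on }w+\sigma A_iB\}.
\]
They are convex, they contain $E_i=\{|w-c_i|_i<1/2\}$, and they lie in
$c_i+C_\sigma A_iB$. Suppose that $P_i\cap P_j\ne\emptyset$.
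Applying~\eqref{eq:near} at a common point shows that $U_i\le C$ on
$c_j+A_jB$. Hence there is a dimensional constant $\sigma_0$ such that
$K_i:=K_i^{\sigma_0}$ contains $E_j$ for all such $j$. Put
\[
 \omega_i=|K_i|\inf_{K_i}\rho,\qquad T_i=\{(w,r):y(w,r)\in\eps P_i\}.
\]

\begin{lemma}\label{lem:cells}
\begin{enumerate}[label=(\alph*)]
\item Every point belongs to at most $C_\sigma$ of the cores $K_i^\sigma$.
\item $\int_{\{\nabla v\in\eps P_i\}}\rho\le C\omega_i$.
\item If $|\zeta|_i\le a/\eps$ on $T_i$, then
$\norm{\zeta\mathbf 1_{T_i}}_{\mathsf L}^2\le Ca^2\omega_i/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\in K_i^\sigma\cap K_j^\sigma$ and $z\in\sigma A_iB$. Since
$U_j-U_i$ is affine,
\[
 U_j(w+z)+U_j(w-z)=U_i(w+z)+U_i(w-z)-2U_i(w)+2U_j(w)\le4/\sigma .
\]
By~\eqref{eq:john}, $|z|_j\le C_\sigma$. By symmetry, the norms with indices
$i$ and $j$ are comparable. The function $U_j-U_i$ has slope $p_i-p_j$ and is
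bounded by $4/\sigma$ on $w+\sigma A_iB$, so $|p_i-p_j|_i^*\le C_\sigma$.
Comparing the volumes of the disjoint balls around the points $p_j$ proves
(a).

(b) Let $y\in\partial v(w)\cap\eps P_i$ and $w'\in K_i$. The inequality
$v(w)-v(w')\le\ip y{w-w'}$ gives
\begin{equation}\label{eq:sub}
 U_i(w)\le C+\eta|w-c_i|_i+\tfrac12\bigl(|w|^2-|w'|^2\bigr).
\end{equation}
Strong convexity gives $R|w-w'|\le\frac12U_i(w)+C$. Therefore
\[
 \log\frac{\rho(w)}{\rho(w')}\le\tfrac12\bigl(|w'|^2-|w|^2\bigr)+R|w-w'|
 \le C-\tfrac12U_i(w)+\eta|w-c_i|_i .
\]
With~\eqref{eq:john}, this becomes
\begin{equation}\label{eq:decay}
 \rho(w)\le C\phi_i(w)\inf_{K_i}\rho,\qquad \phi_i(w)=e^{-\eta|w-c_i|_i}.
\end{equation}
Since $\int\phi_i\le C|K_i|$, (b) follows.

(c) The convex function $\Theta(y)=(1+|A_i(y/\eps-p_i)|^2)^{1/2}$ satisfies
$|\nabla\Theta|_i\le1/\eps$ everywhere and $D^2\Theta\ge c\eps^{-2}A_i^2$ on
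$\eps P_i$. By~\eqref{eq:chain}, the divergence of $\nabla\Theta(\nabla v)$
is $\int_0^1\tr(D^2\Theta(y(w,r))\,m)\,dr$. Testing it against $\phi_i$
gives
\[
 c\eps^{-2}\int_{T_i}\phi_i\,\tr(A_imA_i)\,dr\le\eps^{-1}\int|A_i\nabla\phi_i|\,dw\le C\eps^{-1}|K_i| .
\]
Now use~\eqref{eq:decay} and $\ip\zeta{m\zeta}\le|\zeta|_i^2\tr(A_imA_i)$.
\end{proof}

\subsection{Averaging over the cores}

\begin{lemma}\label{lem:average}
For $\xi$ as in Proposition~\ref{prop:density}, there is
$\zeta\in\mathsf G$ with $\Pi\zeta=\xi$.
\end{lemma}

\begin{proof}
Let $u_i$ be the mean of $u$ over $E_i$, and put
$b_\eps(y)=\sum_iu_i\chi_i(y/\eps)$. Let $q$ be the measure $\ip\xi{m\xi}$.

We have $m\le\eps D^2U_i$, and $0\le U_i\le1/\sigma$ on
$K_i^\sigma+\sigma A_iB$. Testing against a cutoff function gives
$\tr(A_im(K_i^\sigma)A_i)\le C_\sigma\eps|K_i|$. In the coordinates
$A_i^{-1}(w-c_i)$, the core is a convex domain between two balls of fixed
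radii. The Poincar\'e and Cauchy--Schwarz inequalities thus give
\begin{equation}\label{eq:poincare}
 \int_{K_i^\sigma}|u-u_i|\,dw\le C_\sigma\int_{K_i^\sigma}|A_iDu|
 \le C_\sigma\bigl(\eps|K_i|\,q(K_i^\sigma)\bigr)^{1/2}.
\end{equation}
If $P_j$ meets $P_i$, then $E_j\subset K_i$, and so
$|u_j-u_i|\le a_i:=C(\eps q(K_i)/|K_i|)^{1/2}$. It follows that
$|\nabla b_\eps|_i\le Ca_i/\eps$ on $\eps P_i$. By Lemma~\ref{lem:cells},
\begin{equation}\label{eq:energy}
 \norm{\sd b_\eps}_{\mathsf L}^2\le C\sum_iq(K_i)\inf_{K_i}\rho\le C\norm\xi_m^2 .
\end{equation}

We next show that $b_\eps(\nabla v)\to u$ in measure on each ball $LB$.
Consider only those $i$ for which
$W_i=\{w\in LB:\nabla v(w)\in\eps P_i\}$ is nonempty. By~\eqref{eq:sub}
and~\eqref{eq:john}, $W_i$ lies in the convex body
$\Sigma_i=\{U_i\le t_L\}$, for some $t_L\ge2$ independent of $\eps$ and $i$.
By strong convexity, the cores $K_i^\sigma$ under consideration lie in a ball
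that is independent of $\eps$. In particular, $\sum_i|K_i|\le C_L$.

For $\sigma\le1/t_L$, the core $K_i^\sigma$ contains the interior of
$c_i+(1-\sigma)(\Sigma_i-c_i)$. Hence
$|W_i\setminus K_i^\sigma|\le C_L\sigma|K_i|$, and the union of these sets
has measure at most $C_L\sigma$. Almost everywhere on the rest of $LB$,
\[
 |b_\eps(\nabla v)-u|\le\sum_i\mathbf 1_{K_i^\sigma}|u-u_i| .
\]
By~\eqref{eq:poincare} and Lemma~\ref{lem:cells}(a), the integral of the
right side is $O(\sqrt\eps)$ for fixed $L$ and $\sigma$. Let $\eps\to0$ and
then $\sigma\to0$.

By~\eqref{eq:chain} and~\eqref{eq:energy}, the functions $b_\eps(\nabla v)$
have uniformly bounded variation on each ball. The convergence therefore
holds in $L^1_{\rm loc}$. Any weak limit point $\zeta\in\mathsf G$ of
$\sd b_\eps$ satisfies $m\Pi\zeta=Du=m\xi$.
\end{proof}

\subsection{Straightening along the jumps}

\begin{lemma}\label{lem:jumps}
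$\Pi\mathsf G\subset\mathsf G$.
\end{lemma}

\begin{proof}
Let $b\in C^1$ be bounded and Lipschitz; constants may depend on $b$. The
function $\Psi(y)=U^*(y/\eps)$ is convex, superlinear and $C^1$. Define
\[
 b_\eps(y)=\conv(\Psi+b)(y)-\Psi(y)
 =\min_\pi\Bigl\{\int(\Psi+b)\,d\pi-\Psi(y)\Bigr\},
\]
where $\pi$ ranges over finitely supported probabilities with barycenter
$y$. Then $\inf b\le b_\eps\le b$, and an optimal $\pi$ satisfies
\begin{equation}\label{eq:pi}
 0\le\int\Psi\,d\pi-\Psi(y)\le2\norm b_\infty .
\end{equation}
A subgradient of the envelope at $y$ must equal the gradient of $\Psi+b$ at
each atom of $\pi$. Hence $b_\eps$ is $C^1$. Put $\beta_\eps=b-b_\eps\ge0$.

\emph{Step 1: bounds on a cell.}
By~\eqref{eq:near}, the convex functions $\Psi$ and $\conv(\Psi+b)$ stay
within $C$ of one affine function on the doubled cell. Therefore
$|\nabla b_\eps|_i\le C/\eps$ on $\eps P_i$.

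By~\eqref{eq:k}, $k(p,p')\ge|p'-p|_p^*-1$. For $p=y/\eps\in P_i$, this
and~\eqref{eq:pi} give $\int|A_p(y'-y)|\,\pi(dy')\le C\eps$. Consequently
\[
 \beta_\eps(y)\le\Lip(b)\int|y'-y|\,\pi(dy')\le C_1\eps\norm{A_i^{-1}} .
\]

\emph{Step 2: long cells have small mass.}
Fix $\delta>0$, and call $i$ \emph{long} if
$C_1\eps\norm{A_i^{-1}}\ge\delta$. Then $|e_j|_i\ge c\delta/\eps$ for some
coordinate vector $e_j$. For $w\in K_i$, \eqref{eq:john} gives
\[
 U(w+te_j)+U(w-te_j)-2U(w)\ge t|e_j|_i/d-C\ge1
\]
if $t=C_\delta\eps$ with $C_\delta$ large. These second differences are
nonnegative everywhere. For small $\eps$, their integrals against $\rho$ are
at most $Ct^2/\eps$, by Lemma~\ref{lem:bounds}(a). Markov's inequality and
Lemma~\ref{lem:cells}(a) give
\begin{equation}\label{eq:long}
 \sum_{i\text{ long}}\omega_i\le C_\delta\eps .
\end{equation}

\emph{Step 3: the limit on a segment.}
Let $S=\partial v(w_0)$ be a nondegenerate segment, and let $y$ be in its
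relative interior. We claim that $b_\eps(y)\to\conv(b|_S)(y)$.

The function $v^*$ is affine on $S$. For $y'$ in the relative interior of
$S$, the set $\partial v^*(y')$ does not depend on $y'$. Moreover,
\[
 \Psi(y')-\frac{v^*(y')}\eps
 =-\inf_w\Bigl\{\frac{v(w)+v^*(y')-\ip w{y'}}\eps+\frac{|w|^2}2\Bigr\}
 \longrightarrow-\min_{w\in\partial v^*(y')}\frac{|w|^2}2 .
\]
So $\int\Psi\,d\pi-\Psi(y)\to0$ for each fixed competitor $\pi$ in the
relative interior of $S$. This proves $\limsup b_\eps(y)\le\conv(b|_S)(y)$.

For the converse, let $\pi_\eps$ be optimal. The superlinear functions
$\eps\Psi=(v+\eps|\cdot|^2/2)^*$ increase to $v^*$ as $\eps\downarrow0$.
By~\eqref{eq:pi}, the $\pi_\eps$ have uniformly integrable first moments,
and every limit $\pi$ has barycenter $y$ and satisfies
$\int v^*d\pi\le v^*(y)$. Thus $v^*+v(w_0)-\ip{w_0}\cdot$ vanishes
$\pi$-almost everywhere, and $\pi$ is carried by $S$. Since
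$b_\eps(y)\ge\int b\,d\pi_\eps$, the claim follows.

\emph{Step 4: the weak limit.}
Let $F_\delta\in C^1(\R)$ vanish on $(-\infty,\delta]$, with
$0\le F_\delta'\le1$ and $F_\delta'=1$ on $[2\delta,\infty)$. By Step~1,
$F_\delta(\beta_\eps)$ and its gradient vanish outside the long cells.
Lemma~\ref{lem:cells} and~\eqref{eq:long} show that
$\sd F_\delta(\beta_\eps)$ is bounded in $\mathsf L$ as $\eps\to0$, and that
$F_\delta(\beta_\eps(\nabla v))\to0$ in $L^1(\rho)$. A weak limit point
$\zeta_\delta\in\mathsf G$ therefore has $\Pi\zeta_\delta=0$.

Off the jump set, elements of $\mathsf G$ do not depend on $r$, so
$\zeta_\delta=0$ there. On the jump set, the norm of $\mathsf L$ sees only
the component along $n$. Let $\hat b(w,\cdot)$ be the convex envelope of
$r\mapsto b(y(w,r))$ on $[0,1]$. Step~3 and integration by parts in $r$ give
\[
 \ip{\zeta_\delta}{y^+-y^-}=\partial_rF_\delta\bigl(b(y(w,r))-\hat b(w,r)\bigr).
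\]
Let $\delta\to0$, using dominated convergence, and subtract the limit from
$\sd b$. We find that $\mathsf G$ contains the field $\zeta^b$ that equals
$\sd b$ off the jump set and $n\,\partial_r\hat b/|y^+-y^-|$ on it, where
$n=(y^+-y^-)/|y^+-y^-|$. This field is bounded by $\Lip(b)$. It agrees with
$\Pi\,\sd b$ on every segment along which $b$ is concave.

Now let $b$ be concave, Lipschitz and $C^1$. Apply the result to bounded,
uniformly Lipschitz functions that agree with $b$ on larger and larger
balls. Dominated convergence gives $\Pi\,\sd b\in\mathsf G$. Every function
in $C_c^\infty$ is a difference of two such concave functions, which proves
the lemma.
\end{proof}

\noindent\emph{Comment and intuition.}
The first construction approximates $u$ but does not control what happens on
the segments across which $\nabla v$ jumps. The target gives those segments
no mass. The second construction shows that a test function can be made
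affine on them at no other cost.

\section{The Hessian of the functional}\label{sec:hessian}

We prove Theorem~\ref{thm:second}. Write $v_n,f_n,\rho_n$ for the objects
associated with $Z_n$, and $v,f,\rho,m$ for those associated with $Z$. Put
$s_n=\norm{h_n}_2>0$ and $k_n=h_n/s_n$. It suffices to argue along a
subsequence on which $k_n$ converges weakly to some $k$. Let
\[
 \rho_{n,t}=\rho_{Z_n+th_n},\qquad j_{n,t}(w)=\E[k_n\varphi(w-Z_n-th_n)]\qquad(0\le t\le1).
\]
Then $\partial_t\rho_{n,t}=-s_n\dv j_{n,t}$. We have $\rho_{n,t}\to\rho$ and
$j_{n,t}\to\rho\bar k$ in $C^1_{\rm loc}$, uniformly in $t$. These functions
and their derivatives of order at most two are bounded by
$Ce^{C|w|}\varphi$, and $\rho_{n,t}\ge ce^{-C|w|}\varphi$.

By~\eqref{eq:V}, the left side in Theorem~\ref{thm:second} equals
\[
 \E\bigl[f_n(Z_n+h_n)-f_n(Z_n)-\ip{\nabla f_n(Z_n)}{h_n}\bigr]-G_n,
\]
where
\[
 G_n=\int v_n\rho_{n,1}+\int v_n^*\,d\nu-\MCov(\rho_{n,1},\nu).
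\]
The expectation is $\frac12\E\ip{D^2f(Z)h_n}{h_n}+o(s_n^2)$ by
Lemma~\ref{lem:bounds}. Dominated convergence gives $\bar k_n\to\bar k$ in
$L^2(m)$, so $N_Z(k_n)\to N_Z(k)$. It remains to prove
\begin{equation}\label{eq:goal}
 G_n/s_n^2\longrightarrow\tfrac12N_Z(k).
\end{equation}

\subsection{The upper bound: moving the source}

Fix a divergence-free $J\in C_c^\infty$, and put
$\xi_{n,t}=(j_{n,t}+J)/\rho_{n,t}$. The smooth field $s_n\xi_{n,t}$ is
bounded by $\norm{h_n}_\infty+Cs_n$, which tends to zero. Its flow $\Xi_t$
sends $\rho_n$ to $\rho_{n,t}$. The coupling $(\Xi_1(w),\nabla v_n(w))$ gives
\begin{align*}
 G_n&\le\int\bigl[v_n(\Xi_1(w))-v_n(w)-\ip{\nabla v_n(w)}{\Xi_1(w)-w}\bigr]\rho_n(w)\,dw\\
 &=s_n^2\int_0^1\!\!\int_0^t\!\int\rho_{n,r}\,
 \ip{\xi_{n,r}}{D^2v_n(dw)\,\xi_{n,t}\circ\Xi_t\circ\Xi_r^{-1}}\,dr\,dt .
\end{align*}
For smooth $v_n$, the identity follows by applying the fundamental theorem of
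calculus twice along the flow. The general case follows by mollification.
The measures $D^2v_n$ converge weakly to $m$, the other factors converge
locally uniformly, and Lemma~\ref{lem:bounds}(a) controls the tails. Hence
$\limsup G_n/s_n^2\le\frac12\norm{\bar k+J/\rho}_m^2$. Minimizing over $J$
gives one half of~\eqref{eq:goal}.

\subsection{The lower bound: perturbing the target potential}

Fix $b\in C_c^1(\R^d)$. As in~\cite{Lit}, we use a logarithmic integral whose
second derivatives are covariances. For $0\le t\le1$ and $0<\delta\le1$, let
\[
 v_{n,t,\delta}(w)=\delta\log\int e^{(\ip wy-v_n^*(y)-tb(y))/\delta}\,\nu(dy).
\]
Let $p_w$ be the probability measure proportional to the integrand. It
depends on $n,t,\delta$ as well.

\begin{lemma}\label{lem:variance}
As $n\to\infty$ and $t,\delta\to0$ jointly, $\int b\,dp_w\to b(\nabla v(w))$
at every differentiability point of $v$, and
\[
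 \limsup\int\rho_n(w)\,\delta^{-1}\Var_{p_w}(b)\,dw\le\norm{\sd b}_{\mathsf L}^2 .
\]
\end{lemma}

\begin{proof}
Put $D_n(w,y)=v_n(w)+v_n^*(y)-\ip wy\ge0$. For $w$ in a fixed ball, the
points $y=\nabla v_n(w')$ with $|w'-w|<\eps$ satisfy $D_n(w,y)\le C\eps$.
Their $\nu$-mass is at least a constant $c_\eps>0$. Hence
$v_{n,t,\delta}-v_n\to0$ locally uniformly, and
\[
 p_w(dy)\le e^{(o(1)-D_n(w,y))/\delta}\,\nu(dy)
\]
locally uniformly in $w$. The sets $\{|w|\le L,\ D_n\le\eps\}$ are uniformly
bounded, and their limit points as $n\to\infty$ and $\eps\to0$ lie in the
graph of $\partial v$. This proves the first assertion, for any continuous
bounded function in place of $b$.

Define a positive semidefinite matrix measure $\mathsf M$ on pairs $(w,y)$
by
\[
 \int\Theta\,d\mathsf M=\frac1{2\delta}\iiint\!\int_0^1\Theta\bigl(w,y+r(y'-y)\bigr)\,dr\,
 (y'-y)^{\otimes2}\,p_w(dy)\,p_w(dy')\,dw .
\]
Jensen's inequality along the segments gives
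\[
 \int\rho_n\,\delta^{-1}\Var_{p_w}(b)\,dw\le\int\rho_n(w)\ip{\nabla b(y)}{d\mathsf M\,\nabla b(y)} .
\]
The $w$-marginal of $\mathsf M$ is $D^2v_{n,t,\delta}$. For $a\in C_c^1$, the
$w$-marginal of $\mathsf M\nabla a$ is $\nabla_w\int a\,dp_w$.

By the bound on $p_w$, the pairs for which $D_n(w,y)$ or $D_n(w,y')$ exceeds
$\eps$ contribute a vanishing mass, locally in $w$. Since $D_n(w,\cdot)$ is
convex, the measures $\mathsf M$ are tight in $y$, locally in $w$, and every
weak limit $\mathsf M'$ is carried by the graph of $\partial v$. The
$w$-marginal of $\mathsf M'$ is $m$, and that of $\mathsf M'\nabla a$ is
$D(a(\nabla v))$.

Disintegrate $\mathsf M'$ with respect to $\tr m$. Off the jump set, the
fiber is a point. On the jump set, the fiber measure is $n\otimes n$ times a
probability on the segment, where $n$ here denotes the direction of the
segment. By~\eqref{eq:chain}, applied to a countable dense family of
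functions $a$, this probability is uniform. Thus
$\int\rho\,\ip{\nabla b}{d\mathsf M'\nabla b}=\norm{\sd b}_{\mathsf L}^2$.

Finally, Jensen's inequality and Lemma~\ref{lem:bounds}(b) give
$|v_{n,t,\delta}|\le|v_n|+C(1+|w|)$. Two integrations by parts and
Lemma~\ref{lem:bounds}(a) then show that
$\int_{|w|>L}\rho_n\tr D^2v_{n,t,\delta}\to0$ uniformly as $L\to\infty$.
\end{proof}

As $\delta\downarrow0$, the functions $v_{n,t,\delta}$ increase to the
$\nu$-essential supremum $v_{n,t}$ of $\ip wy-v_n^*(y)-tb(y)$. We have
$v_{n,0}=v_n$. For $\nu$-almost every $y$ and all $w$,
$v_{n,t}(w)+v_n^*(y)+tb(y)\ge\ip wy$. Using this dual pair with $t=s=s_n$
gives
\[
 G_n\ge\int(v_n-v_{n,s})(\rho_{n,1}-\rho_n)-\int\bigl[v_{n,s}-v_n+s\,b(\nabla v_n)\bigr]\rho_n .
\]
Now $\partial_tv_{n,t,\delta}=-\int b\,dp_w$ and
$\partial_t^2v_{n,t,\delta}=\delta^{-1}\Var_{p_w}(b)$. By
Lemma~\ref{lem:variance}, $(v_n-v_{n,s})/s\to b(\nabla v)$ boundedly and
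almost everywhere. So the first integral, divided by $s^2$, tends to
\[
 -\int b(\nabla v)\dv(\rho\bar k)=\ip{\bar k}{\sd b}_{\mathsf L},
\]
where we used~\eqref{eq:chain}. For fixed $n$ and $t=0$, the same
concentration argument gives $\int b\,dp_w\to b(\nabla v_n)$ almost
everywhere as $\delta\to0$. By Taylor's formula, the second integral is
therefore
\[
 \lim_{\delta\to0}\int_0^s(s-t)\int\rho_n\,\delta^{-1}\Var_{p_w}(b)\,dw\,dt
 \le\tfrac12s^2\bigl(\norm{\sd b}_{\mathsf L}^2+o(1)\bigr).
\]
By density,
\begin{equation}\label{eq:lower}
 \liminf G_n/s_n^2\ge\ip{\bar k}\zeta_{\mathsf L}-\tfrac12\norm\zeta_{\mathsf L}^2\qquad(\zeta\in\mathsf G).
\end{equation}

Let $\xi_k$ be the projection of $\bar k$ onto the orthogonal complement in
$L^2(m)$ of the fields $J/\rho$ with $\dv J=0$. Then
$N_Z(k)=\norm{\xi_k}_m^2=\ip{\bar k}{\xi_k}_m$. The measure $m\xi_k$
annihilates all divergence-free test fields, so it is the gradient of a
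function in $BV_{\rm loc}$. By Proposition~\ref{prop:density}, we may take
$\zeta=\xi_k$ in~\eqref{eq:lower}. This proves~\eqref{eq:goal} and
Theorem~\ref{thm:second}.\qed

\subsection{The Hessian operator}

The self-adjoint operator associated with $Q_Z$ is
\[
 \mathsf H_Z=D^2f_Z(Z)-\mathsf K_Z,\qquad \mathsf K_Zh=\int\varphi(w-Z)\,m(dw)\,\xi_h(w).
\]

\begin{proposition}\label{prop:hessian}
Let $\norm Z_\infty\le R$.
\begin{enumerate}[label=(\alph*)]
\item $\mathsf K_Z$ is compact, and
$\norm{\mathsf K_Zh}_\infty\le C_R\norm h_2$. The operator $\mathsf H_Z$
annihilates constants, and $Q_Z(h)\ge c_R\norm{h-\E h}_2^2$.
\item As $Z',Z''\to Z$ in $\cH_\infty$,
\[
 \norm{g(Z'')-g(Z')-\mathsf H_Z(Z''-Z')}_2=o(\norm{Z''-Z'}_2).
\]
\item If also $\norm{Z+h}_\infty\le R$, then
$g(Z+h)-g(Z)=\int_0^1\mathsf H_{Z+rh}h\,dr$. In particular, $g$ is Lipschitz
on bounded subsets of $\cH_\infty$.
\end{enumerate}
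\end{proposition}

\begin{proof}
(a) We saw above that $h\mapsto\bar h$ sends weakly convergent sequences to
strongly convergent ones. This gives compactness. Since
$|\bar h(w)|\le C_Re^{2R|w|}\norm h_2$, the $L^\infty$ bound follows from the
Cauchy--Schwarz inequality and Lemma~\ref{lem:bounds}(a). If $h$ is a
constant, then $mh$ is a gradient, so $\xi_h=h$ and $\mathsf H_Zh=0$.

For positivity we use the two-copy argument of~\cite{Lit}. Take $J=0$
in the definition of $N_Z$, and let $(\tilde Z,\tilde h)$ be an independent
copy of $(Z,h)$. Then
\[
 Q_Z(h)\ge\frac12\,\E\int\frac{\varphi(w-Z)\varphi(w-\tilde Z)}{\rho(w)}\,
 \ip{h-\tilde h}{m(dw)(h-\tilde h)} .
\]
The quotient is at least $ce^{-3R|w|}\varphi(w)$. Apply
Lemma~\ref{lem:bounds}(c).

(b) Put $h=Z''-Z'$ and $e=g(Z'')-g(Z')-\mathsf H_Zh$. By (a) and
Lemma~\ref{lem:bounds}, $\norm e_\infty\to0$. Put
$a=1/(1+\norm{\mathsf H_Z})$. Convexity and Theorem~\ref{thm:second}, with
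base point $Z'$, give
\begin{align*}
 a\ip{g(Z'')}e_\cH&\le V(Z''+ae)-V(Z'')\\
 &=a\ip{g(Z')+\mathsf H_Zh}e_\cH+\tfrac12a^2Q_Z(e)+o(\norm h_2^2+\norm e_2^2).
\end{align*}
Thus $\frac a2\norm e_2^2\le o(\norm h_2^2+\norm e_2^2)$, which proves (b).

(c) By (a) and (b), the curve $r\mapsto g(Z+rh)$ is differentiable in $\cH$
with the bounded derivative $\mathsf H_{Z+rh}h$. Integrate, and use (a) for
the Lipschitz bound.
\end{proof}

\section{From the Hessian to the exponents}\label{sec:rates}

Proposition~\ref{prop:hessian}(a) gives $0<\lambda<\infty$. Let $Z^\star$ be
one of the bounded minimizers from Section~\ref{sec:setting}. Write
$h_t=Z_t-Z^\star$, $f_t=f_{Z_t}$, $f=f_{Z^\star}$ and
$\mathsf H=\mathsf H_{Z^\star}$. Unless stated otherwise,
$\E Z_0=\E Z^\star$.

\subsection{Confinement and convergence}

By Fubini's theorem, the flow has a version whose paths almost surely solve
$\dot Z_t=X-\nabla f_t(Z_t)$. We call these paths particles. Their
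confinement follows the scheme of~\cite{BPS}.

Since $\norm{h_t}_2$ is nonincreasing, Lemma~\ref{lem:bounds} applies
uniformly in $t$. Fix $0<\Delta'<\Delta''<\Delta$, and take
$K=\supp\mu+\Delta''B$. Then
\[
 \ip{\nabla f_t(z)-X}z\ge f_t(z)-f_t(0)-\ip Xz\ge\Delta''|z|-C .
\]
Hence there is $R_1\ge\norm{Z^\star}_\infty$, depending on $Z_0$ only through
a bound on $\norm{h_0}_2$, such that
\begin{equation}\label{eq:confine}
 |Z_t|\le\max\{R_1,\ |Z_s|-\Delta'(t-s)\}\qquad(s\le t).
\end{equation}
If $Z_0$ is bounded, so is the whole trajectory.
Proposition~\ref{prop:hessian}(a,c) then gives
$\frac d{dt}\norm{h_t}_2^2\le-2c\norm{h_t}_2^2$, and $Z_t\to Z^\star$. For
general $Z_0$, approximate by bounded states with the same mean and use
contraction. Since minimizers are stationary, this also proves uniqueness of
the minimizer with a given mean.

By Lemma~\ref{lem:bounds}(c), $D^2f\ge a\,\mathrm{Id}$ on $R_1B$ for some
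$a>0$. As $X=\nabla f(Z^\star)$, a particle in $R_1B$ satisfies
\[
 \frac d{dt}|h_t|\le-a|h_t|+\sup_{R_1B}|\nabla f_t-\nabla f| .
\]
The supremum tends to zero with $\norm{h_t}_2$. We draw two conclusions.
\begin{enumerate}[label=(P\arabic*),leftmargin=2.8em]
\item For each trajectory and each $\delta>0$, there is a constant $T_\delta$
such that $|Z_s|\le R_1$ implies $|h_t|\le\delta$ for $t\ge s+T_\delta$. In
particular, bounded trajectories converge in $L^\infty$.
\item For each $\delta>0$ there is $\delta'>0$ such that
$\norm{h_0}_\infty\le\delta'$ implies $\norm{h_t}_\infty\le\delta$ for all
$t$. Here $\E h_0$ need not vanish.
\end{enumerate}

\subsection{Lower bounds on the exponent}

Fix $0<\eps<\lambda$. By (P2) and Proposition~\ref{prop:hessian}(b), there is
$\delta>0$ such that
\[
 \norm{S_1(Z^\star+h)-Z^\star}_2\le e^{-(\lambda-\eps)}\norm h_2+|\E h|
 \qquad\text{if }\norm h_\infty\le\delta .
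\]
Indeed, for centered $h$ the derivative of the squared error is at most
$-2(\lambda-\eps)$ times the squared error, and the flow commutes with adding
constants.

For an arbitrary trajectory, put $O_t=\{|h_t|>\delta\}$ and
$o_t=\norm{h_t\mathbf 1_{O_t}}_2$. Apply the last bound to
$h=h_t\mathbf 1_{O_t^c}$, whose mean has length at most $o_t$. Since $S_1$ is
a contraction,
\[
 \norm{h_{t+1}}_2\le e^{-(\lambda-\eps)}\norm{h_t}_2+2o_t .
\]
Iteration gives
\begin{equation}\label{eq:recursion}
 \kappa(Z_0)\ge\min\Bigl\{\lambda-\eps,\ \liminf_{t\to\infty}\bigl(-t^{-1}\log o_t\bigr)\Bigr\}.
\end{equation}
By~\eqref{eq:confine} and (P1), we have $|h_t|\le|Z_0|+C$ and, for
$t\ge T_\delta$, $O_t\subset\{|Z_0|>\Delta'(t-T_\delta)\}$. For bounded
$Z_0$, therefore, $o_t$ eventually vanishes. If $\E e^{s|Z_0|}<\infty$, then
$o_t^2=O(e^{-s'\Delta't})$ for every $s'<s$. This proves the inequality in
Theorem~\ref{thm:main}(a), and part (b).

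\subsection{Distant particles}

Let $C_\nu$ be compact, and put $\ell=\ell_{C_\nu}$. Since $\nabla v_Z$ takes
values in $C_\nu$, Lemma~\ref{lem:bounds}(b) gives, for every $\eps>0$,
\[
 \ell(z)-\eps|z|-C_\eps\le f_t(z)\le\ell(z)+C .
\]
Compare a particle with the solution of~\eqref{eq:zeta}. By convexity,
\[
 \frac12\frac d{dt}|Z_t-\zeta_t|^2\le f_t(\zeta_t)-f_t(Z_t)+\ell(Z_t)-\ell(\zeta_t)\le\eps|Z_t|+C_\eps .
\]
By~\eqref{eq:tau} and~\eqref{eq:confine}, $|Z_t|\le C(1+\tau)$. Integrating
and renaming $\eps$, we obtain
\begin{equation}\label{eq:shadow}
 \sup_{t\le\tau}|Z_t-\zeta_t|\le\eps\tau+C_\eps .
\end{equation}
At time $\tau$, the particle is thus within $\eps\tau+C_\eps$ of the origin.
By~\eqref{eq:confine} and (P1), for every $\eps'>0$ and all large $t$ we have
$O_t\subset\{\tau\ge(1-\eps')t\}$. Since $|h_t|\le C(1+\tau)$,
\eqref{eq:recursion} gives $\kappa(Z_0)\ge\min\{\lambda,\theta/2\}$.

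Conversely, on $\{\tau\ge(1+\eps')t\}$, \eqref{eq:tau} and~\eqref{eq:shadow}
give
\[
 |Z_t|\ge\Bigl(\frac{\Delta\eps'}{1+\eps'}-\eps\Bigr)\tau-C_\eps .
\]
For small $\eps$ and large $t$, this exceeds $\norm{Z^\star}_\infty+1$. Hence
$\norm{h_t}_2^2\ge\PP(\tau\ge(1+\eps')t)$, and $\kappa(Z_0)\le\theta/2$.
Together with~\eqref{eq:tau}, this proves part (c).

\subsection{Optimality of the spectral gap}

We use a standard cone estimate. Let $\mathsf B$ be a bounded self-adjoint
operator with no spectrum in $(\lambda,\lambda+4\eta)$, where $\eta>0$, and
let $P$ be its spectral projection onto $(-\infty,\lambda]$. Suppose that
$\norm{\dot k_t+\mathsf Bk_t}\le\eta\norm{k_t}+F(t)$. Then
$y=\norm{Pk_t}-\norm{(1-P)k_t}$ satisfies
$\dot y\ge-(\lambda+2\eta)y-2F$ almost everywhere. Hence
\begin{equation}\label{eq:cone}
 \norm{k_t}\ge e^{-(\lambda+2\eta)t}\Bigl(y(0)-2\int_0^\infty e^{(\lambda+2\eta)s}F(s)\,ds\Bigr).
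\end{equation}

For $\beta>\lambda$ and $M<\infty$, consider the bounded initial states whose
distance to their limit is at most $Me^{-\beta t}$ for all $t$. They form a
closed subset of $\cH_\infty$, and countably many such sets cover
$\{\kappa>\lambda\}$. To finish part (a), we show that each has empty
interior.

Suppose that one has an interior point, and let $Z^\star$ be its limit.
Since $g$ is locally Lipschitz on $\cH_\infty$, each $S_T$ is an open map of
$\cH_\infty$. By (P1) and (P2), for every $\delta>0$ there is a nonempty open
set of states whose trajectories stay within $\delta$ of $Z^\star$ in
$L^\infty$ and still obey the bound $Me^{-\beta t}$. Let $k_t$ be the
difference of two such trajectories with the same mean. We may choose $k_0$
to be any centered vector that is small enough in $L^\infty$, and
\begin{equation}\label{eq:fast}
 \norm{k_t}_2\le\min\{\norm{k_0}_2,\ 2Me^{-\beta t}\}.
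\end{equation}
In both cases below, we first choose $\eta$ small, with
$\lambda+2\eta<\beta$, and then choose $\delta$.

\emph{Case 1: $\lambda$ is isolated in the spectrum of $\mathsf H$ on
$\cH_0$.} Take $\mathsf B=\mathsf H$ on $\cH_0$. For small $\delta$,
Proposition~\ref{prop:hessian}(b) allows $F=0$. Let $k_0$ be a small multiple
of a bounded centered approximation of an eigenvector. Then $y(0)>0$,
and~\eqref{eq:cone} contradicts~\eqref{eq:fast}.

\emph{Case 2: $\lambda$ is not isolated.} Then it belongs to the essential
spectrum of $\mathsf H$. Since $\mathsf K_{Z^\star}$ is compact, it belongs
to the essential spectrum of multiplication by $A(X)$, where
$A=D^2f\circ(\nabla f)^{-1}$ is continuous on $\supp\mu$. Therefore $\lambda$
is an eigenvalue of $A(x_0)$ for some non-isolated point $x_0$ of
$\supp\mu$. Otherwise $A(x)-\lambda$ would be uniformly invertible outside a
finite subset of $\supp\mu$, and $A(X)-\lambda$ would be a Fredholm operator.

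Let $e$ be a unit eigenvector, and let $E=\{0<|X-x_0|<r\}$. Then
$\PP(E)>0$, and $\PP(E)\to0$ as $r\to0$. For small $\delta$ and $r$,
Proposition~\ref{prop:hessian}(a,c) gives
\[
 |\dot k_t+A(x_0)k_t|\le\eta|k_t|+C\norm{k_t}_2\qquad\text{on }E .
\]
Apply~\eqref{eq:cone} to $k_t\mathbf 1_E$ in $L^2(E;\R^d)$, with
$\mathsf B=A(x_0)$ and $F(t)=C\PP(E)^{1/2}\norm{k_t}_2$. Take
$k_0=ae(\mathbf 1_E-\PP(E))$, with $a>0$ small and independent of $r$. Then
$y(0)=a(1-\PP(E))\PP(E)^{1/2}$. By~\eqref{eq:fast} and dominated convergence,
the integral in~\eqref{eq:cone} is $o(\PP(E)^{1/2})$ as $r\to0$. For small
$r$, \eqref{eq:cone} again contradicts~\eqref{eq:fast}. This proves part (a).

\subsection{The functional gap}

The gap is nonincreasing and at most $\ip{g(Z_t)}{h_t}_\cH$, and its
derivative is $-\norm{g(Z_t)}_2^2$. Integration over $[t,t+1]$ gives
\[
 V(Z_{t+1})-\min V\le\tfrac12\norm{h_t}_2^2,\qquad
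 \norm{Z_{t+1}-Z_t}_2^2\le V(Z_t)-\min V .
\]
The first bound shows that the exponent of the gap is at least
$2\kappa(Z_0)$. Summing the square roots of the second gives the reverse
inequality.

Finally, let $\kappa(Z_0)>0$ and $Z_0\ne Z^\star$. Both errors are
nonincreasing, have a strictly negative derivative at $t=0$, and decay
exponentially at infinity. Each is therefore at most $e^{-\kappa_0t}$ times
its initial value, for some $\kappa_0>0$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Significance and relation to other work}\label{sec:related}

\subsection{Earlier rates}

Assumptions (A1) and (A2) include the settings of \cite[Theorem~1.9]{BPS}
and~\cite{Lit}. Exponential convergence from bounded states is due to these
papers and to~\cite{Ercan}. The new assertions are the value and optimality
of the exponent, the results for unbounded states, and the existence of the
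Hessian for an arbitrary target.

In dimension one, where the Hessian was studied in~\cite{BPS}, the only
admissible $J$ is zero, and~\eqref{eq:Q} becomes
\[
 Q_Z(h)=\int\Var(h\mid Z+\Gamma=w)\,\rho_Z(w)\,v_Z''(dw).
\]
For example, let $\nu$ be uniform on $\{-1,1\}$, and let $\mu$ be uniform on
$\{-a,a\}$ with $0<a<1$. Then $v(w)=|w|$ and $\lambda=2\varphi(z)$, where
$\int_{-z}^z\varphi=a$. Since $\lambda\to0$ as $a\to1$, no exponent works for
all pairs.

\subsection{Second variations in optimal transport}

The linearization of quadratic transport is known for regular densities on
convex domains~\cite{GS,CDK}, and second derivatives are known in the
semidiscrete case~\cite{KMT}. Theorem~\ref{thm:second} uses the regularity of
the source, which is a Gaussian mixture, and no regularity of the target.

The use of sections in place of balls goes back to the theory of the
linearized Monge--Amp\`ere equation~\cite{CG}, where a doubling property is
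assumed. Our cores avoid that assumption. They are modeled on the Macbeath
regions and cap coverings of convex geometry~\cite{ELR,BL}. Spreading $m$
uniformly over the jump segments gives the minimal lifting of~\cite{JJ}.

\subsection{The role of the interior condition}

For a compact target with $I\neq\emptyset$, the inclusion $\supp\mu\subset I$
is necessary for uniform decay near a minimizer. Suppose that a minimizer
$Z^\star\in\cH$ exists and that $x_0\in\supp\mu\cap\partial C_\nu$. Let $n$
be a unit outer normal at $x_0$, and let $E=\{|X-x_0|<\eps\}$. Since
$X=\nabla f(Z^\star)\in I$ almost surely, $\PP(E)\to0$ as $\eps\to0$. On $E$
we have $\frac d{dt}\ip{Z_t}n\ge\ip{X-x_0}n\ge-\eps$. Starting from
$h_0=n(\mathbf 1_E-\PP(E))$, we get
\[
 \norm{h_t}_2\ge(1-\PP(E)-\eps t)\norm{h_0}_2 .
\]
So at every time $t$, the supremum of $\norm{h_t}_2/\norm{h_0}_2$ over
centered $h_0\ne0$ with $\norm{h_0}_\infty\le1$ equals one. Under (A1) and
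(A2), Section~\ref{sec:rates} bounds this supremum by $e^{-ct}$.

\paragraph{Limitations.}
Part (a) identifies the exponent for generic bounded states; special states
may converge faster. For an unbounded state with $\theta>2\lambda$, we only
locate the exponent in $[\lambda,\theta/2]$. For unbounded targets, we prove
that an exponential moment is sufficient, but not that it is necessary.
Sources with unbounded support and time discretizations are not treated.

\section{Verification and use of AI}

This paper was written by an AI system. Its proofs have not been formally
verified or refereed.

\section{Conclusion}

Under (A1) and (A2), the lifted Bass functional has a Hessian at every
bounded state. The spectral gap of the Hessian at the minimizer is the best
exponent valid for all bounded initial states. For compact targets, the only
other obstruction is the travel time of distant particles, and exponential
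convergence holds exactly for the initial states with an exponential moment.

\end{document}
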